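\documentclass[reqno,10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{tikz}

\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}
\newcommand{\dd}{\delta}
\newcommand{\dl}{\delta_L}
\newcommand{\dr}{\delta_R}
\newcommand{\kl}{\kappa_L}
\newcommand{\kr}{\kappa_R}
\newcommand{\kk}{\kappa_{LR}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\begin{document}

\title{A short proof of the presentation of the symplectic blob algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Green, Martin and Parker that
presents the symplectic blob algebra by generators and relations.
We cut each diagram into vertical columns, and observe that a column in which
no line turns back encodes an alternating word in two generators.
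This yields a bijection between a spanning set of monomials and the diagram
basis. We place no restriction on the six parameters.
\end{abstract}

\maketitle

\section*{Introduction}

The \emph{symplectic blob algebra} $b_n^x$ was introduced in \cite{MGP} as an
algebra of Temperley--Lieb diagrams carrying two kinds of blob. Green, Martin
and Parker \cite[Theorem 2.1.3]{GMP08} showed that it is presented by the
relations of the two-boundary Temperley--Lieb algebra \cite{dGN} together with
two more, $IJI=\kk I$ and $JIJ=\kk J$. Their proof uses the Cartier--Foata
normal form to classify certain irreducible monomials, matches descent sets
with features of diagrams, and then removes one generator at a time. It relies
on the presentations of the Temperley--Lieb and blob algebras, and on a
separate proof that the proposed generators do generate. It also rescales two
parameters to $1$, and the published version \cite[Theorem 3.4]{GMP12} assumes
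that all six are invertible.

The theorem has since been used by Nurcombe \cite{N} to present the ghost and
label algebras, and monomial bases were studied in \cite{AGP}. The analogous
theorem for the Temperley--Lieb algebra of type $\tilde C$ is due to Ernst
\cite{E}. Biagioli, Calussi and Fatabbi \cite{BCF} gave a second proof of it,
using a classification of heaps and a reduction to type $A$.

In this paper we prove the presentation for $b_n^x$ by reading diagrams one
column at a time. The $i$th column of the picture of a word records exactly the
subword in the two letters $E_{i-1}$ and $E_i$, and these subwords determine the
word up to commutation. This gives injectivity and surjectivity together. We
need no normal form, no descent sets and no presentation of a smaller algebra,
and we never divide by a parameter. The only result we quote is the one that
defines $b_n^x$, namely that its diagrams form a basis.

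Several of the ingredients have appeared before. The closest is the work of Fan
and Green \cite{FG} in type $\tilde A$, where the crossings of a diagram with
vertical lines count the generators in a reduced word, and lines are shown not
to double back (compare \cite[Lemma 2.4.1]{GMP08}). Kauffman \cite{K} and
Ernst, Hastings and Salmon \cite{EHS} factorise ordinary Temperley--Lieb
diagrams by cutting them into columns. Attaching lines to the sides of the
frame is the point of view of \cite{dGN}, and alternating words are central
to \cite{BJN} and \cite{BCF}. Our contribution is to combine these ideas with
the projection lemma for commutation monoids \cite{CP}, which reduces each
step, including the one involving $IJI$ and $JIJ$, to a statement about a
single column.

Section \ref{review} recalls the algebra and restates the definition of its
basis in a convenient form. Section \ref{pres} states the theorem and proves
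it.

\section{Review}\label{review}

Throughout, $n\ge1$, $k$ is a field, and $\dd,\dl,\dr,\kl,\kr,\kk$ are
arbitrary elements of $k$.

\subsection{The symplectic blob algebra}

Take the rectangle $[0,n+1]\times[0,1]$, with \emph{vertices} $i=(i,1)$ and
$i'=(i,0)$ for $1\le i\le n$. A \emph{pseudo-diagram} consists of disjoint
lines joining the vertices in pairs, possibly together with closed loops, all
taken up to isotopy. The lines and loops may carry \emph{blobs} of types $L$
and $R$, provided that they can be deformed, without crossing, so as to bring
every $L$ to the left side and every $R$ to the right side at the same time. A
line is \emph{propagating} if it joins the top to the bottom.

Pseudo-diagrams are multiplied by placing the first factor above the second.
They are simplified by the following straightening rules.
\begin{enumerate}
\item[(S1)] A loop with no blob, with just $L$, with just $R$, or with just $L$
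and $R$, is replaced by the scalar $\dd$, $\kl$, $\kr$ or $\kk$ respectively.
\item[(S2)] Consecutive blobs are simplified by
\[
LL\mapsto\dl L,\qquad RR\mapsto \dr R,\qquad
LRL\mapsto\kk L,\qquad RLR\mapsto\kk R .
\]
\item[(S3)] (The topological relation.) Suppose that no line is propagating,
and that a line from $a$ to $b$ and a line from $c'$ to $d'$, where $a<b$ and
$c<d$, each carry just one $L$ and one $R$. These are replaced by a line from
$a$ to $c'$ carrying $L$ and a line from $b$ to $d'$ carrying $R$, and the
result is multiplied by $\kk$.
\end{enumerate}
Let $B_n^x$ be the set of pseudo-diagrams to which no rule applies.

\begin{defn}
The \emph{symplectic blob algebra} $b_n^x$ is the $k$-algebra with basis
$B_n^x$ in which a product is computed by stacking and then straightening.
\end{defn}

The rules are consistent, so that this does define an algebra, by
\cite[section 6.5]{MGP}.

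For $0<j<n$, let $e_j$ be the diagram without blobs that joins $j$ to $j+1$,
$j'$ to $(j+1)'$, and every other $i$ to $i'$. Let $e_0$ be the identity
diagram with an $L$ on its first line, and $e_n$ the identity diagram with an
$R$ on its last line. (These two are called $e$ and $f$ in \cite{GMP08}.)

\subsection{Segments and drawings}

The blobs cut the lines and loops of a pseudo-diagram into \emph{segments}.
Each end of a segment is a vertex or a blob, and a loop without blobs counts as
a segment without ends. A \emph{bridge} is a segment joining an $L$ to an $R$.

\begin{lem}\label{basis}
A pseudo-diagram lies in $B_n^x$ if and only if it has at most one bridge and
each of its other segments ends at a vertex.
\end{lem}

\begin{proof}
If a rule applies, then there is a segment without ends, or a segment with the
same type of blob at both ends, or there are two bridges.

Conversely, suppose that no rule applies. By (S1) and (S2) there are no loops,
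and each line carries at most one $L$ and at most one $R$. So every segment ends
at a vertex or is a bridge, and distinct bridges lie on distinct lines. Suppose
that there are two bridges, and bring the blobs to the sides. Each bridge now
separates the top from the bottom. A propagating line would have to meet both,
so there is none. The line containing the upper bridge cannot reach the bottom,
and the line containing the lower bridge cannot reach the top. Hence (S3)
applies, a contradiction.
\end{proof}

For $0\le j\le n$, the \emph{wall} $\ell_j$ is the vertical line
$x=j+\frac12$. The walls divide the rectangle into two \emph{margins} and $n$
\emph{columns}. Column $i$ lies between $\ell_{i-1}$ and $\ell_i$, and contains
the vertices $i$ and $i'$.

\begin{defn}
A \emph{drawing} of a pseudo-diagram is a representative that crosses the walls
transversally and finitely often, has no blobs in the columns, and meets the
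left (respectively, right) margin in unnested arcs that each carry a single $L$
(respectively, $R$). A column of a drawing is \emph{taut} if it contains no loop
and no arc with both ends on the same wall. A drawing is \emph{taut} if all its
columns are.
\end{defn}

Every pseudo-diagram has a drawing: confine it to the columns, and then pull
the blobs out into the margins. A drawing with no loop inside a column is
determined up to isotopy by the way in which each column pairs off its two
vertices and the crossing points on its two walls, numbered from the top. We
identify columns that give the same pairing.

\section{Presenting the algebra by columns}\label{pres}

\subsection{The presentation}

Let $M$ be the monoid generated by $E_0,\ldots,E_n$ subject to $E_iE_j=E_jE_i$
for $|i-j|>1$. Let $I$ be the product of the generators of odd index, and $J$
the product of those of even index.

\begin{defn}
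The algebra $A_n$ is the quotient of the monoid algebra $kM$ by the relations
\begin{gather*}
E_0^2=\dl E_0,\qquad E_n^2=\dr E_n,\qquad E_i^2=\dd E_i\quad(0<i<n),\\
E_iE_jE_i=E_i\quad(0<i,j<n,\ |i-j|=1),\\
E_1E_0E_1=\kl E_1,\qquad E_{n-1}E_nE_{n-1}=\kr E_{n-1},\\
IJI=\kk I,\qquad JIJ=\kk J.
\end{gather*}
\end{defn}

When $n=1$ the third row is understood to be absent. (Read literally, it would
fail in $b_1^x$ unless $\kl=\kr=\kk$, in which case it repeats the fourth row.)

\begin{thm}\label{main}
For all values of the parameters, there is an isomorphism of algebras
$\phi:A_n\to b_n^x$ with $\phi(E_j)=e_j$ for $0\le j\le n$.
\end{thm}

We first check that $\phi$ is a homomorphism. The commutations and the first
three rows of relations follow from isotopy, (S1) and (S2). If $n$ is even, the
picture of $IJI$ is that of $I$ together with a loop carrying $L$ and $R$, and
(S3) turns the picture of $JIJ$ into $\kk$ times that of $J$. If $n$ is odd, the
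pictures of $IJI$ and $JIJ$ are those of $I$ and $J$, with $R$ replaced by $RLR$
and $L$ by $LRL$ respectively. It remains to show that $\phi$ is bijective.

\subsection{Definitions associated to words}

We write $u\equiv v$ if the words $u$ and $v$ are equal in $M$. A \emph{factor}
of a word is a string of consecutive letters, and the \emph{neighbours} of $E_j$
are the generators $E_i$ with $|i-j|=1$.

\begin{defn}
For $1\le i\le n$, the \emph{projection} $\pi_i(w)$ is obtained from the word
$w$ by deleting all letters other than $E_{i-1}$ and $E_i$. We call $w$
\emph{alternating} if no projection of $w$ has two equal adjacent letters.
\end{defn}

Commutations do not change the projections of a word.

\subsection{Preparatory lemmas}

The first lemma is a case of the projection lemma \cite{CP}. The second is a
familiar argument going back to Jones \cite{J}; compare
\cite[Lemma 2.3.4]{GMP08}. We prove both.

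\begin{lem}\label{proj}
\begin{enumerate}
\item[(i)] If $\pi_i(u)=\pi_i(v)$ for all $i$, then $u\equiv v$.
\item[(ii)] For $1\le i\le n$, let $y_i$ be a word in $E_{i-1}$ and $E_i$.
Suppose that $E_i$ occurs equally often in $y_i$ and $y_{i+1}$ for each $i<n$.
Then there is a word $w$ with $\pi_i(w)=y_i$ for all $i$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) If $u$ is empty, so is $v$. If $u$ begins with $E_j$, then $v$ contains
$E_j$, and no neighbour of $E_j$ precedes its first occurrence. Commute this
occurrence to the front of $v$, delete it from both words, and use induction on
length.

(ii) Start with $y_1$. For $i=1,\ldots,n-1$ in turn, insert letters $E_{i+1}$ so
that they interleave with the letters $E_i$ as they do in $y_{i+1}$. This does
not affect the earlier projections.
\end{proof}

\begin{lem}\label{shorten}
A word that is not alternating is equal in $A_n$ to a scalar multiple of a
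shorter word.
\end{lem}

\begin{proof}
Such a word has a factor $E_jvE_j$ in which some neighbour of $E_j$ is missing
from $v$. Choose a shortest factor of this kind, allowing $j$ to vary. By
minimality $v$ does not contain $E_j$. It does not contain a neighbour of $E_j$
twice either, since the two occurrences would bound a shorter factor of the same
kind, with $E_j$ missing. So $v$ contains at most one occurrence of a neighbour
of $E_j$. If it does contain one, then $E_j$ has two neighbours, so $0<j<n$.
Commutations therefore produce a factor $E_jE_j$, or a factor $E_jE_{j\pm1}E_j$
with $0<j<n$. Each of these is a scalar multiple of $E_j$ in $A_n$.
\end{proof}

\subsection{The map $\phi$}

Draw each $e_j$ so that it crosses $\ell_j$ twice and meets no other wall. For
$e_0$ and $e_n$, this means that the decorated line makes a detour into the
margin. For a word $w$, let $D(w)$ be the drawing obtained by stacking these
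pictures, without straightening; see Figure \ref{fig}. It represents $\phi(w)$,
and each letter $E_j$ of $w$ contributes two crossing points on $\ell_j$.

\begin{figure}[ht]
\begin{tikzpicture}[xscale=1.3,yscale=0.9]
\draw[gray] (0,0) rectangle (4,4);
\foreach \j in {0,1,2,3}
  \draw[gray,dashed] (\j+0.5,4)--(\j+0.5,0) node[below,black]{$\ell_{\j}$};
\foreach \i in {1,2,3} \node[above] at (\i,4) {$\i$};
\draw[rounded corners=4pt] (1,4)--(1,3.25)--(2,3.25)--(2,4);
\draw[rounded corners=4pt] (1,0)--(1,0.75)--(2,0.75)--(2,0);
\draw[rounded corners=4pt] (3,4)--(3,2.25)--(2,2.25)--(2,2.75)--(1,2.75)
  --(1,2.25)--(0.25,2.25)--(0.25,2);
\draw[rounded corners=4pt,ultra thick] (0.25,2)--(0.25,1.75)--(1,1.75)
  --(1,1.25)--(2,1.25)--(2,1.75)--(3,1.75)--(3,1.25)--(3.75,1.25)--(3.75,1);
\draw[rounded corners=4pt] (3.75,1)--(3.75,0.75)--(3,0.75)--(3,0);
\node[circle,draw,fill=black,inner sep=1.8pt] at (0.25,2) {};
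\node[circle,draw,fill=white,inner sep=1.8pt] at (3.75,1) {};
\node[left] at (0,2) {$L$};
\node[right] at (4,1) {$R$};
\end{tikzpicture}
\caption{The drawing $D(E_1E_0E_2E_1E_3)$ for $n=3$, with its bridge in bold.
The columns encode $E_1E_0E_1$, $E_1E_2E_1$ and $E_2E_3$.}\label{fig}
\end{figure}

Column $i$ of $D(w)$ depends only on $y=\pi_i(w)$, and we denote it by $C(y)$.
To obtain it, take the vertical line from $i$ to $i'$ and cut it once for each
letter of $y$, working downwards. Lead both loose ends to the left wall if the
letter is $E_{i-1}$, and to the right wall if it is $E_i$.

\begin{lem}\label{column}
The column $C(y)$ is taut if and only if $y$ is alternating. Every taut column
that meets each of its walls an even number of times has this form.
\end{lem}

\begin{proof}
The arcs of $C(y)$ that do not end at a vertex correspond to the pairs of
adjacent letters of $y$. Such an arc has both ends on the same wall exactly when
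the two letters are equal. This proves the first claim.

Now take a taut column, the $i$th say, that meets each wall an even number of
times. If it contains an arc from $i$ to $i'$, then no arc can run from one wall
to the other, so the column is $C(y)$ with $y$ empty. Otherwise $i$ and $i'$ are
each joined to a wall, and the remaining arcs, $p\ge0$ in number, run across the
column between these two. By parity, $i$ and $i'$ are joined to the same wall if
$p$ is even, and to opposite walls if $p$ is odd. The column is thus determined
by $p$ and the wall joined to $i$. It is $C(y)$ for the alternating word $y$ of
length $p+1$ that begins with $E_{i-1}$ if this wall is the left one, and with
$E_i$ otherwise.
\end{proof}

\begin{prop}\label{bij}
\begin{enumerate}
\item[(i)] If $w$ is alternating, then each segment of $D(w)$ crosses each wall
at most once, and either ends at a vertex or is a bridge.
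\item[(ii)] If $w$ and $w'$ are alternating, and $D(w)$ and $D(w')$ are drawings
of the same pseudo-diagram, then $w\equiv w'$.
\item[(iii)] Every element of $B_n^x$ has a drawing $D(w)$ with $w$ alternating.
\end{enumerate}
\end{prop}

\begin{proof}
(i) By Lemma \ref{column}, $D(w)$ is taut. A segment that enters a column
therefore stops at a vertex or leaves by the opposite wall, and a segment that
enters a margin stops at a blob. So no segment crosses a wall twice. Since no
column contains a loop, this excludes segments without ends. It also excludes
segments with the same type of blob at both ends.

(ii) We recover each $\pi_i(w)$ from the pseudo-diagram. By (i), the number of
letters $E_j$ in $w$ is half the number of segments whose ends lie on opposite
sides of $\ell_j$. This does not depend on the drawing, because every $L$ lies
to the left of all the walls and every $R$ to the right. So we know the length
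of $\pi_i(w)$. If this is not zero, the first letter is $E_{i-1}$ or $E_i$
according as the segment starting at vertex $i$ leaves column $i$ to the left or
to the right. By (i) again, this is the side on which its other end lies. An
alternating word in two letters is determined by its length and its first
letter. Hence $\pi_i(w)=\pi_i(w')$ for all $i$, and Lemma \ref{proj}(i) applies.

(iii) Given an element of $B_n^x$, choose a drawing with as few crossing points
as possible. We claim that it is taut. By Lemma \ref{basis}, no column contains
a loop, or an arc with both ends on $\ell_0$, or an arc with both ends on
$\ell_n$. An arc with both ends on $\ell_j$, where $0<j<n$, cuts off from its
column a disc containing no vertex. An innermost such arc could be pushed across
$\ell_j$, removing two crossing points. This proves the claim.

The part of the drawing to the left of $\ell_j$ pairs off $2j$ vertices and the
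crossing points on $\ell_j$, so the number of these points is even. By Lemma
\ref{column}, column $i$ is $C(y_i)$ for some alternating word $y_i$. The number
of letters $E_i$ in each of $y_i$ and $y_{i+1}$ is half the number of crossing
points on $\ell_i$. Lemma \ref{proj}(ii) now gives a word $w$ with
$\pi_i(w)=y_i$ for all $i$. This word is alternating, and $D(w)$ has the same
columns as the chosen drawing, so the two are isotopic.
\end{proof}

\begin{lem}\label{bridges}
If $w$ is alternating and $D(w)$ has at least two bridges, then $w\equiv uzv$
for some words $u$ and $v$, where $z$ is $IJI$ or $JIJ$.
\end{lem}

\begin{proof}
By Proposition \ref{bij}(i), each bridge crosses each column in a single arc.
Take the two highest bridges. A segment passing between them could not reach a
vertex, so it would be another bridge, contrary to our choice. Hence they occupy
two successive arcs in every column.

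Mark the letters of $w$ that contribute a crossing point to either of these
bridges. Two successive arcs across column $i$ involve three consecutive letters
of $\pi_i(w)$. So the marked letters of $\pi_i(w)$ form a factor, equal to
$E_{i-1}E_iE_{i-1}$ or $E_iE_{i-1}E_i$. It follows that the numbers of marked
occurrences of $E_0,E_1,E_2,\ldots$ are either $1,2,1,\ldots$ or
$2,1,2,\ldots$. Put $z=IJI$ in the first case and $z=JIJ$ in the second. Then
the marked factor of $\pi_i(w)$ is $\pi_i(z)$ for every $i$.

Let $u$ (respectively, $v$) be the subsequence of $w$ formed by the unmarked
letters that precede (respectively, follow) the marked occurrences of the same
generator. The marked factor of $\pi_i(w)$ contains both $E_{i-1}$ and $E_i$, so
the letters before it form $\pi_i(u)$ and the letters after it form $\pi_i(v)$.
Thus $\pi_i(w)=\pi_i(uzv)$ for all $i$, and $w\equiv uzv$ by Lemma
\ref{proj}(i).
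\end{proof}

\subsection{Proof of the theorem}

\begin{proof}[Proof of Theorem \ref{main}]
Let $X\subseteq M$ consist of the classes of the alternating words $w$ for which
$D(w)$ has at most one bridge. By Lemmas \ref{shorten} and \ref{bridges} and the
relations $IJI=\kk I$ and $JIJ=\kk J$, every other word is equal in $A_n$ to a
scalar multiple of a shorter word. By induction on length, the image of $X$
spans $A_n$.

If $w\in X$, then $D(w)$ is a drawing of an element of $B_n^x$, by Proposition
\ref{bij}(i) and Lemma \ref{basis}. This element is $\phi(w)$. The resulting map
$X\to B_n^x$ is injective by Proposition \ref{bij}(ii), and surjective by
Proposition \ref{bij}(iii) and Lemma \ref{basis}. So $\phi$ carries a spanning
family of $A_n$ bijectively onto a basis of $b_n^x$, and is therefore an
isomorphism.
\end{proof}

\end{document}
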